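\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[top=24mm, bottom=25mm, left=25mm, right=25mm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\eps{\varepsilon}
\def\cE{\mathcal{E}}
\def\cF{\mathcal{F}}
\def\cM{\mathcal{M}}
\def\cT{\mathcal{T}}
\def\PP{\mathbb{P}}
\def\EE{\mathbb{E}}

\title{Regular and nearly regular subgraphs of linear hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that, for fixed $k\geq 3$ and $r\geq 2$, a linear $k$-uniform hypergraph on $n$ vertices with no $r$-regular subhypergraph has at most $n^{2-\frac{r-1}{(r-1)(k-1)-1}+o(1)}$ edges. This improves a bound of Janzer, Sudakov and Tomon by a power of $n$ for all $k,r\geq 3$. For $3$-regular subhypergraphs of linear triple systems, the exponent drops from $3/2$ to $4/3$. We also show that when $r$ divides $k-1$, the exponent of their lower bound is the exact threshold for containing a nearly $r$-regular subhypergraph, that is, one whose degrees all lie in $\{r,2r,\dots,r^2\}$ and are almost all equal to $r$.
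\end{abstract}

\section{Introduction}

We say that a hypergraph is \emph{$r$-regular} if it has at least one edge and all of its degrees equal $r$. Which edge densities force an $r$-regular subhypergraph? For graphs and $r\geq 3$ this is the Erd\H os--Sauer problem, and Janzer and Sudakov \cite{JS} showed that the threshold is of order $n\log\log n$ edges. For $k$-uniform hypergraphs ($k$-graphs), the question was studied by Mubayi and Verstra\"ete \cite{MV}, Kim \cite{Kim}, and Han and Kim \cite{HK}. In the cases they settle, the extremal examples are close to stars.

The problem changes character for \emph{linear} hypergraphs, in which no two edges share more than one vertex. Let $f_r^{(k)}(n)$ denote the largest size of a linear $k$-graph on $n$ vertices with no $r$-regular subhypergraph. Dellamonica, Haxell, \L uczak, Mubayi, Nagle, Person, R\"odl, Schacht and Verstra\"ete \cite{DHL} conjectured that $f_2^{(3)}(n)=n^{1+o(1)}$, and asked whether $f_3^{(3)}(n)=o(n^2)$. Kim \cite{Kim} answered the question positively. Janzer, Sudakov and Tomon \cite{JST} proved the conjecture, and showed that for all fixed $k\geq 3$ and $r\geq 2$,
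\begin{equation}\label{eq:JST}
\Omega\Big(n^{2-\frac{r}{(r-1)(k-1)}}\Big)\leq f_r^{(k)}(n)\leq n^{2-\frac{1}{k-1}}(\log n)^{O(1)}.
\end{equation}
The upper bound comes from finding $r$ matchings with a common vertex set, and its exponent does not depend on $r$. To our knowledge it has not been improved for any $r\geq 3$. Our first theorem lowers the exponent in every case.

\begin{theorem}\label{thm:main}
For all fixed integers $k\geq 3$ and $r\geq 2$,
$$f_r^{(k)}(n)\leq n^{2-\frac{r-1}{(r-1)(k-1)-1}+o(1)}.$$
\end{theorem}

For triple systems, Theorem \ref{thm:main} and (\ref{eq:JST}) give
$$n^{\frac32-\frac{1}{2r-2}-o(1)}\leq f_r^{(3)}(n)\leq n^{\frac32-\frac{1}{4r-6}+o(1)}.$$
In particular, $f_3^{(3)}(n)\leq n^{4/3+o(1)}$. Taking $r=2$, we get a short new proof that $f_2^{(3)}(n)=n^{1+o(1)}$. For every fixed $k$, the exponents of both bounds now have the form $2-\frac{1}{k-1}-\Theta_k(1/r)$, so the effect of $r$ is determined up to a constant factor.

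It is natural to ask whether the lower bound in (\ref{eq:JST}) is the truth. Janzer, Sudakov and Tomon \cite{JST} expected this to be hard to prove for $r\geq 3$. We do not prove it, and the exponent of $f_r^{(k)}(n)$ remains undetermined for all $k,r\geq 3$. However, for every $r$ and infinitely many $k$, we show that their exponent is correct once a small proportion of the vertices may have degree a bounded multiple of $r$. A similar relaxation, with even degrees bounded by $12$, was used in \cite{DHL} as evidence for the conjecture above.

Call a non-empty hypergraph \emph{$(r,\eps)$-nearly regular} if all its degrees belong to $\{r,2r,\dots,r^2\}$, and the proportion of its vertices whose degree is not $r$ is at most $\eps$.

\begin{theorem}\label{thm:nearly}
Let $k\geq 3$ and $r\geq 2$ be integers such that $r$ divides $k-1$, and let $\eps>0$. The maximum number of edges in a linear $k$-graph on $n$ vertices with no $(r,\eps)$-nearly regular subhypergraph is
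$$n^{2-\frac{r}{(r-1)(k-1)}+o(1)}.$$
\end{theorem}

For example, the threshold for nearly $3$-regular subhypergraphs of linear $4$-graphs is $n^{3/2+o(1)}$.

\subsection{Small regular subgraphs of graphs}

As observed in \cite{JST}, these questions are tied to the problem of finding small regular subgraphs in graphs. The same authors \cite{JSTsmall} conjectured that for $r\geq 3$ and $C\log\log n\leq d\leq n^{1-2/r}$, where $C=C(r)$, an $n$-vertex graph of average degree $d$ has an $r$-regular subgraph on at most $nd^{-\frac{r}{r-2}}(\log n)^{C}$ vertices. Results of Janzer \cite{J1,J2} support this at the top of the range when $r$ is even or $r=3$. Hunter, Janzer, Janzer and Sudakov \cite{HJJS} recently proved the version for minimum degree $r$ when $r$ is even. Applying \cite{JS} to a random induced subgraph gives an $r$-regular subgraph on $n^{1+o(1)}/d$ vertices. Our method beats this by a power of $d$ for every $r$, odd or even.

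\begin{theorem}\label{thm:graphs}
Let $r\geq 3$ be an integer, let $\eps>0$ and let $n$ be sufficiently large. Every $n$-vertex graph of average degree $d\geq n^{\eps}$ has an $r$-regular subgraph on at most $n^{\eps}\max\{1,nd^{-\frac{r-1}{r-2}}\}$ vertices.
\end{theorem}

\noindent\textbf{Organization.} Section \ref{sect:prelim} collects the tools that we need. Theorems \ref{thm:main} and \ref{thm:graphs} are proved in Section \ref{sect:regular}, and Theorem \ref{thm:nearly} in Section \ref{sect:nearly}. Section \ref{sect:remarks} discusses what is left open.

\section{Preliminaries}\label{sect:prelim}

Throughout, $n$ is sufficiently large in terms of all fixed parameters, logarithms are natural, and
$$\lambda=\log n,\qquad \mu=\lambda^{k+1}.$$
We often identify a hypergraph with its edge set. We repeatedly use the estimate $\sum_{i\leq x}\binom{N}{i}\leq (eN/x)^x$, valid for $1\leq x\leq N$.

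A $k$-partite $k$-graph with $m\geq 1$ edges and parts $X_1,\dots,X_k$ of sizes $n_1,\dots,n_k$ is \emph{balanced} if
$$\frac{m}{\mu n_i}\leq d(v)\leq \frac{\mu m}{n_i}\qquad\text{for all } i\in[k] \text{ and } v\in X_i.$$
We always order the parts so that $n_1\leq\dots\leq n_k$. If the hypergraph is linear and has at most $n$ vertices, then $m\leq n_1n_2$, so
\begin{equation}\label{eq:n1}
n_1\geq m/n.
\end{equation}
The following is a two-sided form of a lemma from \cite{DHL,JST}.

\begin{lemma}\label{lem:balanced}
Let $k\geq 2$. Every non-empty linear $k$-graph $G$ on $n$ vertices has a balanced $k$-partite subhypergraph with at least $e(G)/\mu$ edges.
\end{lemma}

\begin{proof}
By \cite[Lemma 2.2]{JST}, for some $\mu_0=O_k(\lambda^k)$ there is a $k$-partite subhypergraph with $m_0\geq e(G)/\mu_0$ edges and parts $V_1,\dots,V_k$, in which every vertex of $V_i$ has degree at most $\mu_0m_0/|V_i|$. As long as possible, delete a vertex of some $V_i$ whose current degree is less than $m_0/(2k|V_i|)$, where $|V_i|$ denotes the original size. At least $m_0/2$ edges survive.

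Suppose that $m$ edges and $n_i$ vertices of $V_i$ survive. The degrees in $V_i$ are at most $\mu_0m_0/|V_i|\leq 2\mu_0m/n_i$. Since $m\leq n_i\mu_0m_0/|V_i|$, they are also at least $m/(2k\mu_0n_i)$. As $2k\mu_0\leq\mu$, we are done.
\end{proof}

An \emph{$r$-sunflower} is a family of $r$ distinct sets whose pairwise intersections are all equal. This common intersection is the \emph{core}, and removing it from the $r$ sets leaves the \emph{petals}. We use the results of Alweiss, Lovett, Wu and Zhang \cite{ALWZ}, as sharpened in \cite{FKNP,Rao}. See \cite{Tao} for the formulation with random sets.

\begin{lemma}\label{lem:sunflower}
There is an absolute constant $\alpha>1$ such that the following hold for all integers $r\geq 2$ and $w\geq 1$, with $\kappa=\alpha r\log(rw)$.
\begin{enumerate}
\item[(i)] Every family of more than $\kappa^w$ sets of size $w$ contains an $r$-sunflower.
\item[(ii)] Let $S$ be a random non-empty subset of a finite set with $|S|\leq w$, and suppose that $\PP(T\subset S)\leq\kappa^{-|T|}$ for every set $T$. Then there are $r$ pairwise disjoint sets, each of which is a value of $S$ with positive probability.
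\end{enumerate}
\end{lemma}

\section{$r$-regular subhypergraphs}\label{sect:regular}

In this section we prove Theorems \ref{thm:main} and \ref{thm:graphs}. We first describe the argument.

The proof of the upper bound in (\ref{eq:JST}) counts matchings, and pays for every vertex when it applies the pigeonhole principle. We count forests in which each vertex has degree $1$ or $r$, and pay only for the leaves. Counting trees with common leaves is a familiar idea, used for instance in \cite{BC,JSTsmall} to find dense subgraphs.

If $r$ such forests have the same leaves and are otherwise disjoint, then their union is $r$-regular. The difficulty is that all our forests might pass through a common vertex of degree $r$, and the sunflower lemma cannot remove such a vertex. We therefore add the vertices that cannot be avoided to the set of leaves, and cut the trees there. The resulting pieces are again trees of the same kind, so the argument can be repeated. After boundedly many rounds, either we have found a regular subhypergraph, or almost all edges of every forest lie in one small set. The second outcome is impossible if there are many forests.

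\subsection{Many disjoint trees}

\begin{definition}
An \emph{$r$-tree} is a non-empty $k$-graph whose vertex--edge incidence graph is a tree, and in which every vertex has degree $1$ or $r$. Its vertices of degree $1$ are \emph{leaves} and the others are \emph{inner}. An $r$-tree is \emph{rooted in} a set $R$ if its leaves are precisely its vertices in $R$.
\end{definition}

A single edge is an $r$-tree. An $r$-tree with $q$ edges has $(q-1)/(r-1)\leq q-1$ inner vertices.

\begin{lemma}\label{lem:disjoint trees}
Let $k,r\geq 2$ and $q\geq 1$ be integers, let $h=kq$ and let $0<\theta\leq 1$. Let $G$ be a $k$-graph on at most $n$ vertices and let $R\subset V(G)$ satisfy $\theta|R|\geq 2h$. Let $\cT$ be a family of $r$-trees in $G$ that are rooted in $R$, have at most $q$ edges each, and have pairwise disjoint sets of inner vertices. Suppose that every vertex of $R$ lies in at most $D$ members of $\cT$, where
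$$|\cT|\geq\theta D|R|\qquad\text{and}\qquad D>(2e/\theta)^h\alpha r\log(rn).$$
Then $G$ has an $r$-regular subhypergraph with at most $r\theta|R|$ edges.
\end{lemma}

\begin{proof}
Distinct members of $\cT$ are edge-disjoint. Indeed, an edge with a vertex outside $R$ contains an inner vertex of every member that uses it, and an edge inside $R$ can only belong to the tree consisting of that edge.

Let $j=\lceil\theta|R|/(2h)\rceil$, so that $\theta|R|/2\leq hj\leq\theta|R|$. A member of $\cT$ shares a leaf with at most $hD$ members, and $(j-1)hD\leq|\cT|/2$. Choosing trees one at a time, we find at least
$$\frac{(|\cT|/2)^j}{j!}\geq\Big(\frac{|\cT|}{2j}\Big)^j\geq D^j$$
subfamilies consisting of $j$ vertex-disjoint trees. The leaves of such a subfamily form a subset of $R$ of size at most $hj$, and there are at most $(e|R|/(hj))^{hj}\leq(2e/\theta)^{hj}$ such subsets. Hence more than $(\alpha r\log(rj))^j$ of the subfamilies have the same leaves.

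By Lemma \ref{lem:sunflower}(i), applied with ground set $\cT$, some $r$ of them form a sunflower. Its petals are non-empty and have the same leaves. In the union of all trees in the petals, each leaf lies in exactly $r$ trees and each inner vertex lies in exactly one. This union is therefore $r$-regular, and it has at most $rjq\leq r\theta|R|$ edges.
\end{proof}

\subsection{Few forests with the same leaves}

An \emph{$(a,q)$-forest} is a union of $a$ vertex-disjoint $r$-trees, each with $q$ edges. The next lemma is the heart of the proof. It does not require linearity.

\begin{lemma}\label{lem:few forests}
For all integers $k,r\geq 2$ and $q\geq 1$ there is a constant $C$ such that the following holds. Let $a\geq\lambda^2$ be an integer, and let $G$ be a $k$-graph on at most $n$ vertices with no $r$-regular subhypergraph of at most $a$ edges. Then for every $B\subset V(G)$, at most $\lambda^{Ca}$ of the $(a,q)$-forests in $G$ have leaf set $B$.
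\end{lemma}

\begin{proof}
Let $\cF$ be the family of these forests. We may assume that it is non-empty, so $a\leq|B|\leq kqa$.

Given $R\supset B$ and $F\in\cF$, we partition the edges of $F$ into \emph{$R$-pieces}. These are the classes of the equivalence relation generated by sharing a vertex outside $R$. A vertex of $F$ outside $R$ has degree $r$, and all its edges lie in the same piece. A vertex of $R$ lies in at most one edge of any given piece, since the incidence graph of $F$ has no cycle. Thus every $R$-piece is an $r$-tree rooted in $R$. Also, $F$ has at most $qa$ pieces, and every vertex lies in at most $r$ of them.

We construct sets $B=R_0\subset R_1\subset\dots\subset R_q$ and families $\cT_0,\dots,\cT_{q-1}$, with $|R_i|\leq a\lambda^{c_i}$ for some integers $c_i=c_i(k,r,q)$. We can take $c_0=1$. Suppose that $R_i$ has been defined. In \emph{stage $i$} we start with $\cT_i=\emptyset$. Call an $R_i$-piece of a forest in $\cF$ \emph{fresh} if it is not currently in $\cT_i$ and shares no inner vertex with a current member of $\cT_i$. As long as some $F\in\cF$ has at least $a/\lambda$ fresh pieces, we perform a \emph{round}: we choose one such $F$ and add all its fresh pieces to $\cT_i$.

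We claim that stage $i$ has fewer than $L=\lambda^{kq(c_i+3)+2}$ rounds. Otherwise, consider $\cT_i$ after $L'=\lceil L\rceil$ rounds. It has at least $L'a/\lambda$ members, their sets of inner vertices are pairwise disjoint, and every vertex lies in at most $rL'$ of them. Put
$$D=rL'\qquad\text{and}\qquad\theta=\frac{a}{r\lambda|R_i|}.$$
Then $\lambda^{-c_i-2}\leq\theta\leq 1$ and $\theta|R_i|\geq\lambda/r\geq 2kq$. We also have $|\cT_i|\geq\theta D|R_i|$ and $D>(2e/\theta)^{kq}\alpha r\log(rn)$. Lemma \ref{lem:disjoint trees} now gives an $r$-regular subhypergraph with at most $a/\lambda$ edges, a contradiction.

Hence $|\cT_i|\leq Lqa$ at the end of the stage. Let $R_{i+1}$ consist of $R_i$ and all inner vertices of members of $\cT_i$. Then $|R_{i+1}|\leq|R_i|+Lq^2a\leq a\lambda^{c_{i+1}}$ for a suitable $c_{i+1}$. This completes the construction.

Now fix $F\in\cF$. Call a component of $F$ \emph{exceptional} if, for some $i$, it contains an $R_i$-piece that is fresh at the end of stage $i$. There are at most $qa/\lambda$ exceptional components. Let $T$ be any other component.

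If $T$ has a vertex outside $R_i$, then the $R_i$-piece containing this vertex is not fresh at the end of stage $i$. So one of the inner vertices of this piece lies in $R_{i+1}\setminus R_i$. Since $T$ has at most $q-1$ vertices outside $R_0$, it follows that $V(T)\subset R_{q-1}$. The $R_{q-1}$-pieces of $T$ are then its single edges. They have no inner vertices and are not fresh at the end of stage $q-1$, so they belong to $\cT_{q-1}$.

Thus all but at most $q^2a/\lambda$ of the $qa$ edges of $F$ are members of $\cT_{q-1}$, a family of size at most $a\lambda^{O(1)}$ that does not depend on $F$. Therefore
$$|\cF|\leq\big(\lambda^{O(1)}\big)^{qa}\cdot(n^k+1)^{q^2a/\lambda}\leq\lambda^{Ca}$$
for a suitable constant $C$.
\end{proof}

\subsection{Completing the proofs}

We now count forests in a balanced hypergraph and compare the result with Lemma \ref{lem:few forests}.

\begin{lemma}\label{lem:criterion}
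Let $k,r\geq 2$ be integers and let $\eps>0$. Let $G$ be a balanced $k$-partite linear $k$-graph on at most $n$ vertices, with part sizes $n_1\leq\dots\leq n_k$ and $m\geq n^{1+\eps}$ edges. Let $n^{\eps}\leq t\leq n_1$ and write $x_i=n_i/t$. If
\begin{equation}\label{eq:criterion}
\frac mt\geq n^{\eps}\cdot\frac{x_1x_2\cdots x_k}{(x_{k-1}x_k)^{1/(2r-2)}},
\end{equation}
then $G$ has an $r$-regular subhypergraph with at most $t$ edges.
\end{lemma}

\begin{proof}
Let $\ell=\lceil 1/\eps\rceil$ and $q=2\ell(r-1)+1$, so that $\eps q\geq 2$. Let $T$ be the $k$-partite $r$-tree with inner vertices $v_1,\dots,v_{2\ell}$ in which $v_i$ and $v_{i+1}$ share an edge for each $i$, and the $v_i$ lie alternately in parts $k-1$ and $k$. It has $q$ edges. Its number of leaves in part $i$ is $b_i=q$ for $i\leq k-2$, and $b_i=q-r\ell\geq 1$ for $i\in\{k-1,k\}$.

Map $T$ randomly into $G$, respecting the parts, as follows. Send an edge that contains $v_1$ but not $v_2$ to a uniformly random edge of $G$. Then, for $i=1,\dots,2\ell$ in turn, send the remaining $r-1$ edges at $v_i$ to independent, uniformly random edges through the image of $v_i$. By induction, the image of every edge of $T$ is uniformly distributed on $E(G)$. Each outcome has probability at most
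$$\frac1m\Big(\frac{\mu n_{k-1}}{m}\cdot\frac{\mu n_k}{m}\Big)^{\ell(r-1)}.$$

By linearity, at each step at most $kq$ of the available edges contain an earlier vertex other than the image of $v_i$. All degrees are at least $n^{\eps}/\mu$, so the map fails to be injective with probability at most $kq^2\mu n^{-\eps}\leq 1/4$.

Let $a=\lfloor t/(4kq^2\mu)\rfloor$, and note that $\lambda^2\leq a\leq t$. A uniformly random edge contains any given vertex with probability at most $\mu/t$. So the image of $T$ meets any given set of at most $kqa$ vertices with probability at most $1/4$. Every copy of $T$ arises from at most $q!$ outcomes. Hence any such set is avoided by at least
$$N=\frac{m^q}{2\,q!\,\mu^q(n_{k-1}n_k)^{\ell(r-1)}}$$
copies of $T$ that respect the parts. Choosing $a$ disjoint copies in turn, we obtain at least $N^a/a!\geq(N/t)^a$ distinct $(a,q)$-forests.

The number of possible leaf sets of these forests is at most $\prod_i\binom{n_i}{ab_i}\leq\prod_i(en_i/a)^{ab_i}$. So at least $\Lambda^a$ of them have the same leaf set, where
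$$\Lambda=\frac Nt\prod_{i=1}^k\Big(\frac{a}{en_i}\Big)^{b_i}\geq\lambda^{-O(1)}\Big(\frac{m/t}{x_1\cdots x_k}\Big)^q(x_{k-1}x_k)^{\ell}.$$
Since $q/(2r-2)=\ell+1/(2r-2)$, inequality (\ref{eq:criterion}) gives
$$\Lambda\geq\lambda^{-O(1)}n^{\eps q}(x_{k-1}x_k)^{-1/(2r-2)}\geq\lambda^{-O(1)}n.$$
This exceeds every fixed power of $\lambda$. By Lemma \ref{lem:few forests}, $G$ has an $r$-regular subhypergraph with at most $a\leq t$ edges.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\beta=k-2-\frac{1}{r-1}\geq 0$, so that the exponent in the theorem is $1+\frac{\beta}{1+\beta}$. Fix $\eps>0$ and consider a linear $k$-graph on $n$ vertices with at least $n^{1+\frac{\beta}{1+\beta}+2\eps}$ edges. By Lemma \ref{lem:balanced}, it has a balanced $k$-partite subhypergraph with $m$ edges, where $m/n\geq n^{\frac{\beta}{1+\beta}+\eps}$.

Take $t=n_1$. By (\ref{eq:n1}), we have $t\geq m/n\geq n^{\eps}$ and $(n/t)^{\beta}\leq n^{\frac{\beta}{1+\beta}}$. Since $x_1=1$ and $k\geq 3$, the right-hand side of (\ref{eq:criterion}) is at most
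$$n^{\eps}\Big(\frac nt\Big)^{1+\beta}\leq n^{\frac{\beta}{1+\beta}+\eps}\cdot\frac nt\leq\frac mt.$$
Lemma \ref{lem:criterion} gives an $r$-regular subhypergraph.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:graphs}]
By Lemma \ref{lem:balanced}, there is a balanced bipartite subgraph with $m\geq nd\cdot n^{-\eps/6}$ edges. Let $t_0=n^{\eps}\max\{1,nd^{-\frac{r-1}{r-2}}\}$ and $t=\min\{t_0,n_1\}$. We apply Lemma \ref{lem:criterion} with $k=2$ and with $\eps/3$ in place of $\eps$. We have $m\geq n^{1+\eps/3}$, and $t\geq n^{\eps/3}$ by (\ref{eq:n1}).

If $t=n_1$, then the right-hand side of (\ref{eq:criterion}) is at most $n^{\eps/3}\cdot n/t\leq m/t$. If $t=t_0$, then $(n/t)^{\frac{r-2}{r-1}}\leq dn^{-\eps/2}$, so the right-hand side is at most
$$n^{\eps/3}\Big(\frac nt\Big)^{1+\frac{r-2}{r-1}}\leq dn^{-\eps/6}\cdot\frac nt\leq\frac mt.$$
In both cases there is an $r$-regular subgraph with at most $t_0$ edges, and hence at most $t_0$ vertices.
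\end{proof}

\section{Nearly regular subhypergraphs}\label{sect:nearly}

This section is devoted to Theorem \ref{thm:nearly}. For the lower bound, we check that the random construction of \cite{JST} also excludes subhypergraphs whose degrees lie in a bounded range.

\begin{theorem}\label{thm:lower}
For fixed $k\geq 3$ and $r\geq 2$, there is a linear $k$-graph with $n$ vertices and $\Omega\big(n^{2-\frac{r}{(r-1)(k-1)}}\big)$ edges that has no non-empty subhypergraph with all degrees between $r$ and $r^2$.
\end{theorem}

\begin{proof}
Let $\sigma=\frac{r}{(r-1)(k-1)}$. If $\sigma\geq 1$, a largest matching will do, so assume that $\sigma<1$. Split the vertices into sets $A$ and $B$ with $|A|=\lfloor cn^{1-\sigma}\rfloor$, where $c>0$ is a small constant. Choose each $k$-set with exactly one vertex in $A$ independently with probability $p=n^{2-k}/(2k^2)$. The number $X$ of chosen edges satisfies $\EE X=\Omega(n|A|)$. A $k$-set shares two or more vertices with at most $k^2n^{k-2}$ others, so the expected number of pairs of edges violating linearity is at most $\EE X/2$.

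For $1\leq j\leq r^2|A|$, call a set of $j$ edges \emph{dense} if it covers at most $v_j=j(k-1)/r$ vertices of $B$. The expected number of dense sets of $j$ edges is at most
$$\Big(\frac{en}{v_j}\Big)^{v_j}\Big(\frac{e|A|v_j^{k-1}p}{j}\Big)^j\leq\Big(C|A|\Big(\frac jn\Big)^{\frac1\sigma-1}\Big)^j\leq\big(C'c^{1/\sigma}\big)^j,$$
where $C$ and $C'$ depend only on $k$ and $r$. This is at most $2^{-j}$ if $c$ is small enough.

Delete one edge from each pair violating linearity and from each dense set. In expectation, at least $\EE X/2-1$ edges remain. A subhypergraph with $j\geq 1$ edges and all degrees between $r$ and $r^2$ has $j\leq r^2|A|$ and has at most $v_j$ vertices in $B$. It would be a dense set, so none remains.
\end{proof}

We prove the upper bound in the following form, which needs no divisibility assumption. If $r$ divides $k-1$, then $b=(r-1)(k-1)/r$. Since $\eps$ below can be arbitrarily small, Theorems \ref{thm:lower} and \ref{thm:upper} together imply Theorem \ref{thm:nearly}.

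\begin{theorem}\label{thm:upper}
Let $k>r\geq 2$ be integers, let $b=k-1-\lfloor(k-1)/r\rfloor$ and let $0<\eps\leq 1$. If $n$ is sufficiently large, then every linear $k$-graph with $n$ vertices and at least $n^{2-1/b+\eps}$ edges has an $(r,\eps)$-nearly regular subhypergraph.
\end{theorem}

The idea is to group the $k$ parts into $r$ blocks and to run a random walk on large matchings. Each step keeps the vertices in $r-1$ of the blocks, and chooses new edges and new vertices in the remaining block. The blocks take turns, so a typical vertex stays for exactly $r$ steps. The union of the matchings along a long walk therefore has few vertices of degree other than $r$. Finally, we combine $r$ such unions that have the same exceptional vertices.

Walks on large vertex sets are the basis of the Kikuchi graph method (see \cite{GKM}). Hunter, Janzer, Janzer and Sudakov \cite{HJJS} used a related walk to find small subgraphs of large minimum degree. The idea of applying a sunflower argument to subgraphs with the same exceptional vertices is theirs.

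We fix some notation for the rest of the section. By Lemma \ref{lem:balanced}, we may work in a balanced $k$-partite linear $k$-graph $G$ with parts $X_1,\dots,X_k$ and $m\geq n^{2-1/b+\eps}/\mu$ edges. Partition $[k]$ into sets $I_1,\dots,I_r$, each containing at least $\lfloor(k-1)/r\rfloor$ elements other than $1$, and let $Y_j=\bigcup_{i\in I_j}X_i$. Put
$$\gamma=\frac{\eps}{4},\qquad t=\lceil n_1n^{-\gamma}\rceil,\qquad K_j=\frac mt\prod_{i\notin I_j}\frac{t}{n_i}.$$
By (\ref{eq:n1}), we have $n^{2\gamma}\leq t\leq 2n_1n^{-\gamma}$. At most $b$ indices other than $1$ lie outside $I_j$, so (\ref{eq:n1}) also gives
\begin{equation}\label{eq:K}
K_j\geq\frac mt\cdot n^{-\gamma}\Big(\frac tn\Big)^b\geq n^{-\gamma b}\Big(\frac mn\Big)^bn^{1-b}\geq n^{2\gamma}.
\end{equation}

\subsection{A family of matchings}

For a matching $M$ with $t$ edges, let $E_j(M)$ be the set of edges $e$ of $G$ with $e\setminus Y_j\subset V(M)$. For $v\in Y_j$, let $d_j(M,v)$ be the number of edges in $E_j(M)$ that contain $v$.

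\begin{lemma}\label{lem:typical}
There is a constant $C=C(k)\geq 1$ such that at least $\frac12(m/(2t))^t$ matchings $M$ with $t$ edges satisfy, for every $j\in[r]$,
\begin{equation}\label{eq:typical}
|E_j(M)|\leq\lambda^CK_jt\qquad\text{and}\qquad\sum_{v\in Y_j}d_j(M,v)^2\leq\lambda^Cn^{-\gamma}K_j^2t.
\end{equation}
\end{lemma}

\begin{proof}
Build $M$ one edge at a time, choosing uniformly among the edges disjoint from the earlier ones. At most $tk\mu m/n_1\leq m/2$ edges are ever unavailable. So any $s$ given edges all belong to $M$ with probability at most $(2t/m)^s$. By the case $s=t$, it suffices to show that (\ref{eq:typical}) holds for all $j$ with probability at least $1/2$.

Fix $j$. A \emph{cover} of an edge $e$ is a matching that does not contain $e$ and consists of one edge through each vertex of $e\setminus Y_j$. By linearity, a cover has exactly $k-|I_j|$ edges, and if $e\in E_j(M)\setminus M$, then $M$ contains a cover of $e$. There are at most $\prod_{i\notin I_j}(\mu m/n_i)$ covers of $e$. So the expected number of them inside $M$ is at most
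$$p=\prod_{i\notin I_j}\frac{2\mu t}{n_i},\qquad\text{where}\qquad pm\leq(2\mu)^kK_jt.$$
In particular, $\EE|E_j(M)|\leq t+pm$.

The sum in (\ref{eq:typical}) is at most $2kt+2Q$, where $Q$ counts the triples $(e,v,e')$ with $e,e'\in E_j(M)\setminus M$ and $v\in e\cap e'\cap Y_j$. Fix an edge $e$, a vertex $v\in e\cap Y_j$ and a cover $P$ of $e$. By linearity, $v\notin V(P)$, and at most $k^2$ edges $e'$ through $v$ meet $V(P)$. There are at most $\mu m/n_1$ other edges $e'$ through $v$, and every cover of such an edge is edge-disjoint from $P$. Hence
$$\EE Q\leq mk\cdot p\Big(k^2+\frac{\mu m}{n_1}\,p\Big)\leq\lambda^{O_k(1)}n^{-\gamma}K_j^2t,$$
where we used $t/n_1\leq 2n^{-\gamma}$ and (\ref{eq:K}). The lemma follows from Markov's inequality and a union bound over $j$.
\end{proof}

Given a family $\cM$ of matchings with $t$ edges, the \emph{$j$-fibre} of $M\in\cM$ is the set of all $M'\in\cM$ with $V(M')\setminus Y_j=V(M)\setminus Y_j$.

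\begin{lemma}\label{lem:step}
There are a constant $C'=C'(k)$ and a non-empty family $\cM$ of matchings with $t$ edges such that the following holds. Let $M\in\cM$ and $j\in[r]$, and let $M'$ be a uniformly random member of the $j$-fibre of $M$. Then for every set $W$ of at most $\lambda t$ vertices and every integer $s\geq 0$,
$$\PP\big(\text{at least $s$ edges of $M'$ meet } W\cap Y_j\big)\leq\lambda^{C't}n^{-\gamma s/2}.$$
\end{lemma}

\begin{proof}
Let $c=e^{-k-1}/2$, and start with the family of matchings given by Lemma \ref{lem:typical}. As long as there is a $j$-fibre with fewer than $(cK_j)^t$ members, for some $j$, delete it. The number of $j$-fibres is at most
$$\prod_{i\notin I_j}\binom{n_i}{t}\leq\Big(\frac{e^km}{tK_j}\Big)^t.$$
So we delete at most $r(m/(2et))^t<\frac12(m/(2t))^t$ matchings. Let $\cM$ be the non-empty family that remains.

We may assume that $s\leq t$. Every member of the $j$-fibre of $M$ is a subset of $E_j(M)$. By (\ref{eq:typical}) and the Cauchy--Schwarz inequality, the number of edges of $E_j(M)$ that meet $W\cap Y_j$ is at most
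$$\sum_{v\in W\cap Y_j}d_j(M,v)\leq\lambda^Cn^{-\gamma/2}K_jt.$$
Therefore the number of $t$-element subsets of $E_j(M)$ containing at least $s$ such edges is at most
$$\frac{(\lambda^Cn^{-\gamma/2}K_jt)^s}{s!}\cdot\frac{(\lambda^CK_jt)^{t-s}}{(t-s)!}\leq(2e\lambda^CK_j)^tn^{-\gamma s/2}.$$
The fibre has at least $(cK_j)^t$ members, and the lemma follows.
\end{proof}

\subsection{The random walk}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Define the constants
$$\beta=3rk^2,\qquad\beta'=k\Big(1+\frac{4\beta+2}{\gamma}\Big),\qquad L=2rk+\Big\lceil\frac{2\beta'}{\eps}\Big\rceil.$$
Let $\cM$ be the family from Lemma \ref{lem:step}, and fix $M_0\in\cM$. For $i=1,\dots,L$, let $j(i)\in[r]$ be congruent to $i$ modulo $r$, and let $M_i$ be a uniformly random member of the $j(i)$-fibre of $M_{i-1}$.

We say that the vertices of $M_0$ are \emph{born at step $0$}, and that for $i\geq 1$ the vertices of $V(M_i)\cap Y_{j(i)}$ are \emph{born at step $i$}. A vertex is \emph{repeated} if it is born at more than one step. A vertex born at step $i\geq 1$ is covered by those of $M_i,\dots,M_{i+r-1}$ that are defined. Each time a vertex is covered by one of the matchings, it was born at that step or at one of the preceding $r-1$ steps.

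Call the walk \emph{good} if, for each $i\geq 1$, fewer than $t/L$ edges of $M_i$ contain a vertex born both at step $i$ and at an earlier step. We apply Lemma \ref{lem:step} at each step, with $W$ the set of vertices born so far, which has size at most $kLt\leq\lambda t$. This shows that the walk is good with probability at least $1-L\lambda^{C't}n^{-\gamma t/(2L)}\geq 1/2$.

Let $F$ consist of the edges of $M_1\cup\dots\cup M_L$ that contain no repeated vertex. Each edge of $F$ belongs to only one of the matchings. Indeed, if $e\in M_i\cap M_{i'}$ with $i<i'$, then the vertices of $e\cap Y_{j(i')}$ are repeated. Also, $F$ has maximum degree at most $r$. Call a vertex of $F$ \emph{deficient} if its degree is less than $r$.

Suppose that the walk is good. Then at most $kt$ births are not the first birth of their vertex, so repeated vertices have at most $2kt$ births in total. Hence at most $2rkt$ of the $Lt$ edges of $M_1,\dots,M_L$, counted with multiplicity, are discarded when we form $F$. Consequently,
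\begin{equation}\label{eq:large}
|V(F)|\geq\frac kr\,|F|\geq(L-2rk)t\geq\frac{2\beta't}{\eps}.
\end{equation}
A deficient vertex is born at step $0$, is born at one of the last $r-1$ steps, or lies on a discarded edge. So there are at most $rkt+2rk^2t\leq\beta t$ deficient vertices. There are at most $(rn)^{\beta t}\leq n^{2\beta t}$ possibilities for these vertices together with their degrees. Thus there is an event $\cE$ with
$$\PP(\cE)\geq\tfrac12n^{-2\beta t}$$
on which the walk is good, and the deficient vertices and their degrees are fixed.

Let $\hat F=V(F)\cup F$, viewed as a subset of $V(G)\cup E(G)$. It has at most $w=(k+1)Lt$ elements. Let $Z$ be maximal under inclusion among the sets satisfying
$$\PP(Z\subset\hat F\mid\cE)\geq\lambda^{-2|Z|}.$$
The empty set satisfies this inequality, so $Z$ exists. Let $W=Z\cap V(G)$, and note that $|W|\leq|Z|\leq w\leq\lambda t$.

We claim that
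\begin{equation}\label{eq:core}
|W|\leq\beta't.
\end{equation}
Let $s_i$ be the number of edges of $M_i$ that meet $W\cap Y_{j(i)}$. If $W\subset V(F)$, then every vertex of $W$ is born at some step, so $s_1+\dots+s_L\geq|W|/k-t$. Apply Lemma \ref{lem:step} at each step, and sum over the at most $(t+1)^L$ possible sequences $(s_1,\dots,s_L)$. We get
$$\tfrac12n^{-2\beta t}\lambda^{-2w}\leq\PP\big(W\subset V(F)\big)\leq(t+1)^L\lambda^{C'Lt}\,n^{-\frac{\gamma}{2}(|W|/k-t)}.$$
Since $L$ is a constant, $2(t+1)^L\lambda^{C'Lt+2w}\leq n^t$ for large $n$. Hence $\frac\gamma2(|W|/k-t)\leq(2\beta+1)t$, which is (\ref{eq:core}).

Now condition on $\cE$ and on $Z\subset\hat F$. By (\ref{eq:large}) and (\ref{eq:core}), the random set $\hat F\setminus Z$ is non-empty. By the maximality of $Z$, it contains any given set $T$ with probability at most $\lambda^{-2|T|}$. Since $\lambda^2\geq\alpha r\log(rw)$, Lemma \ref{lem:sunflower}(ii) gives outcomes $F_1,\dots,F_r$ such that the sets $\hat F_i\setminus Z$ are pairwise disjoint. Let
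$$H=\bigcup_{i=1}^r(F_i\setminus Z).$$

The deficient vertices are common to all the $F_i$, and so are the vertices of every edge in $Z$. All these vertices therefore lie in $W$. It follows that every vertex of $F_1\cup\dots\cup F_r$ outside $W$ lies in exactly one $F_i$, has degree $r$ there, and keeps all its edges in $H$.

A vertex $v\in W$ has the same degree in every $F_i$, namely its fixed degree if it is deficient, and $r$ otherwise. All the $F_i$ contain the edges of $Z$, so $v$ also has the same degree in each $F_i\setminus Z$. These $r$ hypergraphs are edge-disjoint and have maximum degree at most $r$. Hence $d_H(v)\in\{0,r,2r,\dots,r^2\}$.

Finally, by (\ref{eq:large}) and (\ref{eq:core}), $H$ has at least $\beta't/\eps$ vertices outside $W$ and at most $\beta't$ vertices in $W$. After discarding isolated vertices, $H$ is $(r,\eps)$-nearly regular.
\end{proof}

\section{Concluding remarks}\label{sect:remarks}

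We have lowered the exponent in the upper bound on $f_r^{(k)}(n)$ for all $k,r\geq 3$, and determined the exponent of the nearly regular problem when $r$ divides $k-1$. In view of Theorem \ref{thm:nearly}, we believe that
$$f_r^{(k)}(n)=n^{2-\frac{r}{(r-1)(k-1)}+o(1)}$$
for all fixed $k,r\geq 3$. For $k=r=3$ the exponent now lies between $5/4$ and $4/3$. For $k=4$ and $r=3$ it lies between $3/2$ and $8/5$, and the lower value is the threshold for nearly regular subhypergraphs.

In the proof of Theorem \ref{thm:upper}, the only obstacle to exact regularity is the small set $W$ of vertices shared by $F_1,\dots,F_r$. In Section \ref{sect:regular} we could cut at such vertices, because a piece of a tree has only one edge at each vertex where it has been cut. In the hypergraphs of Section \ref{sect:nearly}, the edges at a cut vertex may stay in the same piece, and we do not know how to get around this. It would also be interesting to remove the divisibility assumption from Theorem \ref{thm:nearly}.

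\end{document}
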